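# A P-minimal expansion of $\mathbb Q_p$ that cannot be Skolemized

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite extension $K$ of $\mathbb Q_p$ we construct a P-minimal expansion of $K$ without definable Skolem functions, and hence without Denef cell decomposition. Moreover, no P-minimal expansion of any model of its theory has definable Skolem functions. This answers both questions of Cubides Kovacsics and Nguyen negatively. The structure is neither subanalytic nor 1-h-minimal. We also construct continuum many pairwise incompatible P-minimal expansions of $K$.

## 1. Introduction

Fix a finite extension $K$ of $\mathbb Q_p$, with valuation $v$ onto $\mathbb Z$, valuation ring $\mathcal O$, uniformizer $\pi$ and residue field of size $q$. *Definable* allows parameters, and *semialgebraic* means definable in the language of rings. An expansion of a $p$-adically closed field is *P-minimal* if, in every elementarily equivalent structure, every definable subset of the line is semialgebraic.

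Haskell and Macpherson [HM] introduced this analogue of o-minimality and asked whether it implies cell decomposition. The following is known.

* Mourgues [Mo] proved that a P-minimal field has cell decomposition in the style of Denef [De1, De2] if and only if it has definable Skolem functions. Under that hypothesis one also obtains a preparation theorem for functions [DH, CD].
* Leenknegt [Le] studied Mourgues's equivalence in weaker languages and asked which conditions guarantee Skolem functions.
* Without Skolem functions, weaker decompositions are available [CDL, CCL].
* Cubides Kovacsics and Nguyen [CN] found a P-minimal field without definable Skolem functions. Their example needs a nonstandard value group. It is a reduct of a nonstandard subanalytic structure, so it has a P-minimal expansion with Skolem functions.

The paper [CN] ends with two questions. The first was already recorded as open in 2003 [Cl2].

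1. Does every P-minimal expansion of $\mathbb Q_p$, or of a finite extension, have definable Skolem functions?
2. Does every P-minimal field have a P-minimal expansion with definable Skolem functions?

One example answers both. We regard a map $B:K^2\to K/\mathcal O$ as the ternary relation $x\in B(t,y)$.

**Theorem A.** *There are maps $B_0,B_1:K^2\to K/\mathcal O$ with the following properties.*

1. *The structure $\mathcal K=(K,+,\cdot,B_0,B_1)$ is P-minimal.*
2. *No P-minimal expansion of any model of $\mathrm{Th}(\mathcal K)$ defines a function $f$ with $f(z)\in B_0(z)$ for all $z$.*

**Corollary B.** *Neither $\mathcal K$ nor any P-minimal expansion of it has Denef cell decomposition, or is 1-h-minimal in the sense of [CHRV]. Moreover, $\mathcal K$ is not a reduct of the subanalytic structure on $K$.*

To our knowledge, all previously known P-minimal expansions of $\mathbb Q_p$ are reducts of the subanalytic structure [DD, DHM]. The construction also gives a $p$-adic counterpart of the theorem of Rolin, Speissegger and Wilkie [RSW] that the real field has no largest o-minimal expansion.

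**Theorem C.** *There are $2^{\aleph_0}$ P-minimal expansions of $K$, no two of which have a common P-minimal expansion.*

**Outline.** The ball $B_0(t,y)$ is centred at a partial sum of a lacunary Laurent series. More terms are included as $v(y)/v(t)$ approaches $\sqrt2$. In a saturated model, the balls over points of slope infinitely close to $\sqrt2$ satisfy a strong independence property (Sections 4 and 5). P-minimality follows by back-and-forth.

The map $B_1$ is made from the derivative of the same series, but its terms are included at different slopes. A Skolem function for $B_0$ would let us form a difference quotient and compare it with $B_1$. The two would agree and disagree infinitely often, which P-minimality forbids (Section 6).

Using ball-valued functions follows [CN]. Using lacunary series to obtain generic behaviour is in the spirit of Wilkie's Liouville functions [Wi]. The independence property is a several-variable form of Kaplansky's "transcendental type" [Ka].

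## 2. Preliminaries

Let $M$ be an elementary extension of the field $K$, with value group $\Gamma$. We keep the notation $v,\mathcal O$, and write $P_m$ for the nonzero $m$-th powers. A *ball of radius* $\gamma\in\Gamma$ is a set $\{x:v(x-a)\ge\gamma\}$. We call $\gamma$ *infinite* if $\gamma>\mathbb Z$. For $\gamma>0$, the standard part $\operatorname{st}(\alpha/\gamma)\in\mathbb R\cup\{\pm\infty\}$ is defined by comparing $\alpha$ with rational multiples of $\gamma$.

We use three standard results.

**(F1)** [Ma, PR] With constants for $K$ and the predicates $P_m$, the field $M$ eliminates quantifiers. Relatively algebraically closed subfields containing $K$ are elementary subfields. Hence a $K$-isomorphism between subfields of $M$ that preserves all $P_m$ is elementary in the ring language and extends to their relative algebraic closures.

**(F2)** [De1, De2] Every semialgebraic subset of $M$ is a Boolean combination of points, balls and sets $a+cP_m$.

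**(F3)** [Cl1] In a P-minimal expansion of $M$, every definable subset of $\Gamma^n$ is Presburger definable. In particular, nonempty definable subsets of $\Gamma_{\ge0}$ have least elements. Definable functions $\Gamma_{\geq 0}\to\Gamma$ are piecewise affine with rational slopes, the finitely many pieces being intervals in congruence classes.

Now let $A\subseteq F$ be fields and let $w$ be a valuation on $F$, with value group $wF$ and residue field $Fw$. Call $x,x'\in F^\times$ *equivalent*, written $x\sim x'$, if $w(x/x'-1)>0$. For tuples this is meant coordinatewise.

The extension $F/A$ is *immediate* if every element of $F^\times$ is equivalent to an element of $A^\times$. A family $x=(x_i)$ in $F^\times$ is *free over $A$* if
$$w\Big(\sum_\alpha a_\alpha x^\alpha\Big)=\min_\alpha w(a_\alpha x^\alpha)$$
for every polynomial over $A$. We call $F/A$ *Abhyankar* if it has a free transcendence basis, possibly infinite.

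**(V1)** Freeness is preserved when $w$ is coarsened. A tower of two Abhyankar extensions is Abhyankar. Both statements follow directly from the definition.

**(V2)** An element free over $A$ is not equivalent to an element algebraic over $A$. Nor is it algebraic over an immediate extension of $A$. Indeed, replacing the terms of a vanishing sum by equivalent terms gives a sum whose value exceeds the least value of its terms.

**(V3)** Put
$$d_w(F/A)=\operatorname{trdeg}(Fw/Aw)+\dim_{\mathbb Q}\big((wF/wA)\otimes\mathbb Q\big).$$
This is additive in towers, and $d_w(F/A)\le\operatorname{trdeg}(F/A)$ by Abhyankar's inequality [EP]. Equality holds for Abhyankar extensions of finite transcendence degree. Indeed, if $x$ is free over $A$, then either $w(x)$ has infinite order modulo $wA$, or some $x^n/a$ with $a\in A$ has transcendental residue.

**Lemma 2.1.** *Let $(M,w)$ be henselian of residue characteristic $0$, and let $A$ be relatively algebraically closed in $M$. Every $x\in M^\times$ is free over $A$ or equivalent to an element of $A$. Consequently, for $A\subseteq F\subseteq M$:*

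1. *if $\operatorname{trdeg}(F/A)\le1$, then $F/A$ is immediate or Abhyankar;*
2. *if $F/A$ is immediate, then the relative algebraic closure of $F$ in $M$ is immediate over $A$.*

*Proof.* Suppose a polynomial witnesses that $x$ is not free. At least two of its terms have least value, so $w(x)$ has finite order $n$ modulo $wA$. Choose $a\in A$ with $w(x^n/a)=0$. The terms of least value have exponents congruent modulo $n$. Dividing by one of them shows that the residue of $x^n/a$ is algebraic over $Aw$.

By Hensel's lemma, this residue lifts to some $a'\in M$ algebraic over $A$, so $a'\in A$. By Hensel's lemma again, $x^n=aa'u^n$ for some $u\sim1$. Then $x/u\in A$. Assertion (1) follows at once, and (2) follows from (V2). ∎

## 3. The construction

Put $\theta=\sqrt2$ and $\delta_n=2^{-n^2}$ for $n\ge1$. For $e=(e_1,e_2)\in\mathbb Z^2$ and $z=(t,y)$, write
$$\lambda(e)=e_1+\theta e_2,\qquad z^e=t^{e_1}y^{e_2}.$$
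The map $\lambda$ is injective and has dense image. The Euclidean algorithm applied to $1,\theta$ gives bases of $\mathbb Z^2$ on which $|\lambda|$ is arbitrarily small. We can therefore choose finite *blocks*
$$E_n=\{d_n+id_n'+jd_n'':0\le i,j\le n\}\subseteq\mathbb Z^2,$$
where $(d_n',d_n'')$ is a basis of $\mathbb Z^2$, such that
$$\delta_n<-\lambda(e)<(1+1/n)\delta_n\qquad(e\in E_n).\tag{3.1}$$
The blocks are pairwise disjoint. Every $e\in E_n$ has $e_2\neq0$, because $-1<\lambda(e)<0$.

Choose closed real intervals with rational endpoints
$$(1,2)\supset I_{0,1}\supset I_{1,1}\supset I_{0,2}\supset I_{1,2}\supset\cdots,$$
each contained in the interior of the preceding one, with intersection $\{\theta\}$. Take them small enough that
$$-2\delta_n\le e_1+\rho e_2\le-\delta_n\qquad(e\in E_n,\ \rho\in I_{0,n}).\tag{3.2}$$

For $s\in\{0,1\}$ and $n\geq1$, define the semialgebraic sets
$$C_{s,n}=\{(t,y):ty\ne0,\ v(t)\ge n,\ v(y)/v(t)\in I_{s,n}\}$$
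and the Laurent polynomials
$$S_{0,n}(z)=\sum_{m\le n}\sum_{e\in E_m}z^e,\qquad S_{1,n}(z)=\sum_{m\le n}\sum_{e\in E_m}e_2z^e.$$
Put $C_{s,0}=K^2$ and $S_{s,0}=0$. Each $z\in K^2$ lies in only finitely many $C_{s,n}$, so we may define
$$B_s(z)=S_{s,n}(z)+\mathcal O\qquad\text{for }z\in C_{s,n}\setminus C_{s,n+1}.\tag{3.3}$$
Everything below holds for any choice of blocks and intervals as above.

Let $n\geq 1$ and $z=(t,y)\in C_{s,n}$. Each term with index $m>n$ that contributes to $B_s(z)$ has valuation at least $-2\delta_mv(t)\ge-\delta_nv(t)$. Hence
$$v(b-S_{s,n}(z))\ge-\delta_nv(t)\qquad(b\in B_s(z)).\tag{3.4}$$
Suppose also that $z'=(tu_1,yu_2)$ with $v(u_i-1)\ge\delta_nv(t)$. Then the same terms contribute at $z$ and at $z'$, and those with $m>n$ change by elements of $\mathcal O$. Hence
$$B_s(z')-S_{s,n}(z')=B_s(z)-S_{s,n}(z).\tag{3.5}$$
For each $n$, statements (3.3)–(3.5) are first order. They therefore hold in every model of $\mathrm{Th}(\mathcal K)$.

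## 4. Independence in rank one

An *exponential polynomial* over a field $F$ is a function $\mathbb Z^2\to F$ of the form
$$u(e)=\sum_i p_i(e)\zeta_i^e,$$
with finitely many distinct $\zeta_i\in(F^\times)^2$ and polynomials $p_i$ over $F$.

**Lemma 4.1.** *Let $A\subseteq F$ be algebraically closed fields of characteristic $0$. Let $V\subseteq F$ be a finite-dimensional $A$-subspace, and let $u$ be as above. If $u(E_m)\subseteq V$ for all large $m$, then $\zeta_i\in A^2$ whenever $p_i\ne0$.*

*Proof.* First, an exponential polynomial that vanishes on $E_m$ for all large $m$ is zero. Its translates span an $F$-space of finite dimension $N$, on which each translation acts invertibly. By Cayley–Hamilton, if it vanishes at $N$ consecutive points of a progression $e+\mathbb Zd$, it vanishes on the whole progression. Take $m\ge N$ large and apply this in the direction $d_m'$, then in the direction $d_m''$.

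Next we show that $u(\mathbb Z^2)\subseteq V$. The fixed field of $\operatorname{Aut}(F/A)$ is $A$. By Artin's linear independence lemma, $x_0,\dots,x_k\in F$ are linearly dependent over $A$ exactly when $\det(\sigma_ix_j)=0$ for all $\sigma_0,\dots,\sigma_k\in\operatorname{Aut}(F/A)$. Take $x_0=u(e)$ and a basis $x_1,\dots,x_k$ of $V$. Each determinant is an exponential polynomial in $e$ that vanishes on all late blocks. So it vanishes identically.

Finally, fix $i$ with $p_i\ne0$, and let $T_d$ denote translation by $d$. For $j\ne i$, choose $d$ with $\zeta_j^d\ne\zeta_i^d$. A power of $T_d-\zeta_j^d$ kills the $j$-th summand of $u$ and is injective on functions of the form $p(e)\zeta_i^e$. If $p$ is nonconstant, some operator $T_d-\zeta_i^d$ lowers its degree without killing it. Thus $e\mapsto\zeta_i^e$ is a finite $F$-linear combination of translates of $u$. Its values lie in a finite-dimensional $A$-space. Both coordinates of $\zeta_i$ are therefore algebraic over $A$. ∎

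For the rest of this section, assume the following.

**(H)** The valuation $w$ on $F$ is real-valued and has residue characteristic $0$. The subfield $A\subseteq F$ satisfies $d_w(F/A)=\operatorname{trdeg}(F/A)<\infty$. The points $z_i=(t_i,y_i)\in(F^\times)^2$, for $1\le i\le r$, are pairwise inequivalent. Each has a coordinate that is free over $A$, and
$$w(t_i)=\tau_i>0,\qquad w(y_i)=\theta\tau_i.$$

Put $\mathbf a_n=(S_{s,n}(z_i))_{i,s}\in F^{2r}$ and $\varepsilon_n=\delta_n\max_i\tau_i$. The value of a vector is the least value of its coordinates. By (3.1),
$$w(\mathbf a_m-\mathbf a_n)\ge-\varepsilon_n\qquad(m\ge n).\tag{4.1}$$

**Lemma 4.2.** *Let $\ell(X)=c+\sum c_{i,s}X_{i,s}$ have coefficients in $F$, with $\min w(c_{i,s})=0$. Then $w(\ell(\mathbf a_n))$ is eventually constant and negative.*

*Proof.* By (4.1), it suffices to find one $n$ with $w(\ell(\mathbf a_n))<-\varepsilon_n$. Suppose instead that
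$$w(\ell(\mathbf a_n))\ge-\varepsilon_n\quad\text{for all }n.\tag{4.2}$$
Extend $w$ and replace $A,F$ by their algebraic closures. The equality $d_w=\operatorname{trdeg}$ persists. By (V2), no $z_i$ is equivalent to a point of $A^2$.

*Step 1: a dense subring.* Choose coefficient fields $k_A\subseteq k_F$, that is, subfields of the valuation rings of $A$ and $F$ mapping isomorphically onto the residue fields. Choose a homomorphic section $g:wF\to F^\times$ of $w$ with $g(wA)\subseteq A$. These exist because both fields are algebraically closed of residue characteristic $0$.

Call the elements of $k_Fg(\alpha)$ *monomials of degree $\alpha$*. Every element of $F^\times$ is equivalent to a unique monomial. The $A$-span $D$ of the monomials is a ring. We claim that its closure $D'$ in $F$ is all of $F$.

If $0\ne x\in D'$ is equivalent to the monomial $h$, then
$$x^{-1}=h^{-1}\sum_{j\ge0}(1-x/h)^j\in D'.$$
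So $D'$ is a field. It is henselian, since Newton's iteration in $D'$ converges to the required root in $F$. The extension $F/D'$ is immediate. Hence $d_w(D'/A)=\operatorname{trdeg}(F/A)$, and $F/D'$ is algebraic by (V3). A henselian field of residue characteristic $0$ has no proper immediate algebraic extension [EP]. Thus $D'=F$.

Let $(\kappa_\mu)$ be a basis of $k_F$ over $k_A$, and let $(\alpha_\nu)$ represent the cosets in $wF/wA$. The products $\kappa_\mu g(\alpha_\nu)$ span $D$ over $A$. The value of an $A$-linear combination of them is the least value of its terms. For fixed $\nu$, this follows from linear independence of the residues of the $\kappa_\mu$; different $\nu$ give values in different cosets. So these products form an $A$-basis of $D$.

Consequently, any projection $\Pi:D\to D$ that deletes some coordinates in this basis satisfies $w(\Pi x)\ge w(x)$. It also maps each $k_Fg(\alpha)$ into itself.

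*Step 2: replacing the tail by monomials.* Let $\zeta_i\sim z_i$ be a pair of monomials. The $\zeta_i$ are distinct and lie outside $A^2$. Let $c_{i,s}^0\in k_F$ have the same residue as $c_{i,s}$, and put
$$p_i(e)=c_{i,0}^0+c_{i,1}^0e_2.$$
Some $p_i$ is nonzero; say $p_1\ne0$. There is $\eta>0$ such that, for all $i$ and $e$,
$$w\big((c_{i,0}+c_{i,1}e_2)z_i^e-p_i(e)\zeta_i^e\big)\ge\tau_i\lambda(e)+\eta .$$

Choose $N$ so large that, for all $i,j$ and all $e,e'\in\bigcup_{m>N}E_m$:

* $\tau_i\lambda(e)+\eta\ge0$;
* $\tau_i\lambda(e)=\tau_j\lambda(e')$ implies $\tau_i=\tau_j$ and $e=e'$.

The second condition can be met by (3.1). Within a late block, the ratios $\lambda(e)/\lambda(e')$ are close to $1$. Between distinct late blocks, they are very large or very small. So they avoid the finitely many ratios $\tau_j/\tau_i\neq1$.

For $n>N$, put
$$U_n=\sum_{N<m\le n}\ \sum_{e\in E_m}\ \sum_i p_i(e)\zeta_i^e.$$
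Then $w(\ell(\mathbf a_n)-\ell(\mathbf a_N)-U_n)\ge0$. By density, choose $x\in D$ with $w(x-\ell(\mathbf a_N))\ge0$. Now (4.2) gives $w(U_n+x)\ge-\varepsilon_n$.

Let $\Pi$ delete the finitely many basis vectors occurring in $x$. Its kernel $V$ is finite-dimensional over $A$, and
$$w(\Pi U_n)\ge-\varepsilon_n\qquad(n>N).\tag{4.3}$$

*Step 3: the contradiction.* Put
$$u(e)=\sum_{i:\,\tau_i=\tau_1}p_i(e)\zeta_i^e.$$
Fix $m>N$ and $e\in E_m$. For every $n\ge m$, the element $U_n$ is a finite sum of monomials of distinct degrees, and its component of degree $\tau_1\lambda(e)$ is $u(e)$. If $\Pi u(e)\ne0$, it follows that
$$w(\Pi U_n)\le\tau_1\lambda(e)<0\qquad\text{for all }n\ge m.$$
This contradicts (4.3), since $\varepsilon_n\to0$. Hence $u(E_m)\subseteq V$ for all $m>N$. Lemma 4.1 gives $\zeta_1\in A^2$, a contradiction. ∎

**Lemma 4.3.** *For every nonzero $P\in F[X]$, where $X=(X_{i,s})$, the value $w(P(\mathbf a_n))$ is eventually a constant $\mu(P)\in\mathbb R$. With $\mu(0)=\infty$, we have $\mu(\partial^\alpha P)>\mu(P)$ for all multi-indices $\alpha\ne0$.*

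*Proof.* We use induction on $\deg P$, the constant case being clear. If $P$ is nonconstant, scale it so that the least $\mu$-value of its first partial derivatives is $0$. By induction, $\mu(\partial^\alpha P)>0$ for $|\alpha|\ge2$.

Fix $n$ so large that $w(\partial^\alpha P(\mathbf a_n))=\mu(\partial^\alpha P)$ for all $\alpha\ne0$, and $\mu(\partial^\alpha P)>|\alpha|\varepsilon_n$ for $|\alpha|\ge2$. Put
$$\ell(X)=P(\mathbf a_n)+\nabla P(\mathbf a_n)\cdot(X-\mathbf a_n).$$
Taylor's formula, (4.1) and $w(\alpha!)=0$ give $w(P(\mathbf a_m)-\ell(\mathbf a_m))>0$ for $m\ge n$. By Lemma 4.2, $w(P(\mathbf a_m))$ is eventually a negative constant. Both assertions follow. ∎

## 5. P-minimality

Let $M$ be a $(2^{\aleph_0})^+$-saturated elementary extension of $\mathcal K$. For infinite $\gamma\in\Gamma$, consider the convex subgroups
$$\Delta_\gamma=\{\alpha:\operatorname{st}(\alpha/\gamma)=0\},\qquad \Delta_\gamma^+=\{\alpha:\operatorname{st}(\alpha/\gamma)\in\mathbb R\}.$$
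Let $w_\gamma$ and $w_\gamma^+$ be the corresponding coarsenings of $v$. Both are henselian of residue characteristic $0$.

Write $\sim_\gamma$ for equivalence with respect to $w_\gamma$. Thus $x\sim_\gamma x'$ means that $v(x/x'-1)\ge\gamma/n$ for some $n\geq1$. In that case $v(x)=v(x')$, and $x/x'\in P_m$ for all $m$.

Call $z=(t,y)\in M^2$ *critical* if $ty\neq0$, $v(t)$ is infinite and $\operatorname{st}(v(y)/v(t))=\theta$. For either value of $s$, this is the same as $z\in\bigcap_nC_{s,n}$. A critical point has *level $\gamma$* if $v(t)$ and $\gamma$ lie in the same archimedean class.

**Proposition 5.1.** *Let $A\subseteq F\subseteq M$, with $F/A$ Abhyankar for $w_\gamma$. Let $(z_i)$ be a family of pairwise $\sim_\gamma$-inequivalent critical points of level $\gamma$ in $F^2$, each having a coordinate that is $w_\gamma$-free over $A$. Choose any $b_{i,s}\in B_s(z_i)$, and put $\mathbf b=(b_{i,s})$ and $\mathbf a_n=(S_{s,n}(z_i))$. Then:*

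1. *for each nonzero polynomial $P$ over $F$, we have $P(\mathbf b)\sim_\gamma P(\mathbf a_n)$ for all large $n$, and in particular $P(\mathbf b)\ne0$;*
2. *$\mathbf b$ is $w_\gamma^+$-free over $F$.*

*Proof.* Fix $P$, and divide it by a coefficient of least valuation. Only finitely many $z_i$ are involved. By keeping a suitable finite part of a free transcendence basis, we may assume $\operatorname{trdeg}(F/A)<\infty$.

Let $\bar A\subseteq\bar F\subseteq\bar M$ be the residue fields for $w_\gamma^+$. The valuation $w_\gamma$ induces a valuation $w$ on $\bar M$. Its value group $\Delta_\gamma^+/\Delta_\gamma$ embeds in $\mathbb R$ through $\operatorname{st}(\cdot/\gamma)$. Let $k$ be the rational rank of $w_\gamma^+F/w_\gamma^+A$. By (V3),
$$\operatorname{trdeg}(F/A)=d_{w_\gamma}(F/A)=d_w(\bar F/\bar A)+k\le\operatorname{trdeg}(\bar F/\bar A)+k\le\operatorname{trdeg}(F/A).$$
So equality holds throughout.

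The coordinates of the $z_i$ are $w_\gamma^+$-units, and inequivalence and freeness pass to their residues. Thus (H) holds for $\bar A$, $\bar F$ and the $\bar z_i$.

By (3.4), $\mathbf b$ has a residue $\bar{\mathbf b}$, and $w(\bar{\mathbf b}-\bar{\mathbf a}_n)\ge-\varepsilon_n$. Lemma 4.3 and Taylor's formula give, for large $n$,
$$w\big(\bar P(\bar{\mathbf b})-\bar P(\bar{\mathbf a}_n)\big)\ge\min_{0<|\alpha|\le\deg P}\big(\mu(\partial^\alpha\bar P)-|\alpha|\varepsilon_n\big)>\mu(\bar P)=w(\bar P(\bar{\mathbf a}_n)).$$
This proves (1). It also shows that the residues of the $b_{i,s}$ are algebraically independent over $\bar F$, which gives (2). ∎

Call a field $F$ with $K\subseteq F\subseteq M$ *admissible* if it is relatively algebraically closed in $M$, has cardinality $2^{\aleph_0}$, and $vF$ has finite rational rank. By (F1), every $K$-isomorphism $\sigma:F\to F'$ of admissible fields is elementary in the ring language.

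Say that $\sigma$ is *good at* $z\in F^2$ if, for $s=0,1$, there is $b\in B_s(z)\cap F$ with $\sigma b\in B_s(\sigma z)$. This property persists when $\sigma$ is extended. Say that $\sigma$ is *good* if it is good at every point of $F^2$. We record three observations.

* **(G1)** If $\sigma$ is good, so is $\sigma^{-1}$, and both preserve the relations $x\in B_s(z)$. Indeed, $B_s(z)=b+\mathcal O$ and $B_s(\sigma z)=\sigma b+\mathcal O$.
* **(G2)** By (3.3), $\sigma$ is good at every noncritical point.
* **(G3)** If $\sigma$ is good at a critical point $z$ of level $\gamma$, it is good at every $z'\in F^2$ with $z'\sim_\gamma z$. This follows from (3.5) for large $n$, applied to $z,z'$ and to $\sigma z,\sigma z'$.

**Proposition 5.2.** *Let $\sigma:A\to A'$ be good. Let $\sigma_0:F_0\to F_0'$ be an isomorphism of admissible fields extending $\sigma$, with $\operatorname{trdeg}(F_0/A)\le1$. Then $\sigma_0$ extends to a good isomorphism.*

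*Proof.* The infinite elements of $vF_0$ fall into finitely many archimedean classes. Choose representatives $\gamma_1<\dots<\gamma_d$, and write $w_l,\sim_l$ for $w_{\gamma_l},\sim_{\gamma_l}$.

We construct successive extensions $\sigma_l:F_l\to F_l'$ between admissible fields, for $0\le l\le d$, such that:

* **(a)** $F_l/F_{l-1}$ is $w_l$-immediate, if $l\ge1$;
* **(b)** $\sigma_l$ is good at all critical points of $F_l^2$ of level $\gamma_m$, for $m\le l$;
* **(c)** for each $m>l$, the extension $F_l/A$ is $w_m$-immediate or $w_m$-Abhyankar.

For $l=0$, condition (c) is Lemma 2.1(1). Suppose $\sigma_{l-1}$ has been constructed, and write $F=F_{l-1}$.

If $F/A$ is $w_l$-immediate, take $\sigma_l=\sigma_{l-1}$. Every critical point of level $\gamma_l$ in $F^2$ is $\sim_l$-equivalent to a point of $A^2$. So (b) follows from (G3), and (a) and (c) are clear.

Otherwise $F/A$ is $w_l$-Abhyankar. Consider the $\sim_l$-classes of critical points of level $\gamma_l$ in $F^2$ that do not meet $A^2$, and choose one representative $z_i$ from each. By Lemma 2.1, each $z_i$ has a coordinate that is $w_l$-free over $A$. Choose
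$$b_{i,s}\in B_s(z_i),\qquad b'_{i,s}\in B_s(\sigma_{l-1}z_i).$$

Proposition 5.1 applies to $\mathbf b$. Its hypotheses on the fields and points are preserved by the valued field isomorphism $\sigma_{l-1}$. So it also applies to $\mathbf b'$, with the image $\gamma_l'$ of $\gamma_l$. If $P$ is a nonzero polynomial over $F$ and $P'$ is its image under $\sigma_{l-1}$, then for large $n$,
$$P(\mathbf b)\sim_{\gamma_l}P(\mathbf a_n),\qquad P'(\mathbf b')\sim_{\gamma_l'}\sigma_{l-1}(P(\mathbf a_n)).$$
Hence $\mathbf b\mapsto\mathbf b'$ extends $\sigma_{l-1}$ to an isomorphism $F(\mathbf b)\to F'_{l-1}(\mathbf b')$ that preserves all power predicates. By (F1), extend it to the relative algebraic closures. This defines $\sigma_l:F_l\to F_l'$.

The displayed equivalence shows that $F(\mathbf b)/F$ is $w_l$-immediate. Lemma 2.1(2) then gives (a). In particular $vF_l=vF$, so the new fields are admissible.

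For (b), let $z\in F_l^2$ be critical of level $\gamma_m$, with $m\le l$. By (a), it is $\sim_l$-equivalent, and hence $\sim_m$-equivalent, to a point of $F^2$. If $m<l$, apply the induction hypothesis and (G3). If $m=l$, that point is equivalent to a point of $A^2$ or to some $z_i$. The map $\sigma_l$ is good at these points, so (G3) applies again.

For (c), let $m>l$. Then $w_m$ is a coarsening of $w_{\gamma_l}^+$. By (V1) and Proposition 5.1(2), both $F/A$ and $F_l/F$ are $w_m$-Abhyankar. Hence so is $F_l/A$.

This completes the construction. Since $vF_d=vF_0$, every critical point of $F_d^2$ has one of the levels $\gamma_1,\dots,\gamma_d$. By (b) and (G2), $\sigma_d$ is good. ∎

**Proof of Theorem A(1).** The identity of $K$ is good. Let $\sigma:A\to A'$ be good and let $x\in M$. By saturation and (F1), $\sigma$ extends to an isomorphism of admissible fields whose domain is the relative algebraic closure of $A(x)$. By Proposition 5.2, it extends further to a good isomorphism. Together with (G1), this shows that the good isomorphisms form a back-and-forth system. They are therefore elementary in the full language.

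Let $X\subseteq M$ be definable. Its finitely many parameters lie in the domain $A$ of some good isomorphism. Then $\mathrm{id}_A$ is also good. Suppose $x,x'$ have the same type over $A$ in the ring language. By (F1) and Proposition 5.2, some good isomorphism fixes $A$ and sends $x$ to $x'$. Thus $x\in X$ if and only if $x'\in X$. By compactness, $X$ is semialgebraic.

Every model of $\mathrm{Th}(\mathcal K)$ embeds elementarily in such an $M$. The existence of parameters for which a given ring formula defines a given set is a first-order statement. So the conclusion holds in every model. ∎

## 6. The obstruction to Skolem functions

In this section, $M$ is a $(2^{\aleph_0})^+$-saturated P-minimal structure whose underlying field is an elementary extension of $K$.

**Lemma 6.1.** *Let $g:\mathcal O\to\mathcal O$ be definable. There is $c\in\mathbb N$ such that, for every $\gamma\in\Gamma_{\ge0}$, some ball in $\mathcal O$ of radius $\gamma+c$ is mapped by $g$ into a ball of radius $\gamma$.*

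*Proof.* Say that a set *cuts* a ball if it meets the ball without containing it. A point or a ball cuts at most one ball of each radius. If $1+\pi^j\mathcal O\subseteq P_m$, then $a+cP_m$ cuts at most $q^j$ balls of each radius. By (F2), each definable subset of $M$ therefore cuts boundedly many balls of each radius. By saturation, the bound is uniform in definable families. Choose $k\in\mathbb N$ such that the preimage under $g$ of any ball cuts fewer than $q^k$ balls of each radius.

Suppose that $g$ maps a ball $U$ of radius $\beta$ into a ball $V$ of radius $\gamma$, and let $j\in\mathbb N$. Split $V$ into $q^j$ balls of radius $\gamma+j$. Their preimages together cut fewer than $q^{j+k}$ balls of radius $\beta+j+k$. But $U$ contains exactly $q^{j+k}$ such balls. One of them is therefore mapped into a ball of radius $\gamma+j$.

Let $\Phi(\gamma)$ be the least radius of a ball in $\mathcal O$ that is mapped into a ball of radius $\gamma$. We have $\Phi(0)=0$. The preceding paragraph and definable induction, available by (F3), show that $\Phi$ is defined on all of $\Gamma_{\ge0}$. Moreover, $\psi(\gamma)=\Phi(\gamma)-\gamma$ satisfies
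$$\psi(\gamma+j)\le\psi(\gamma)+k\qquad(\gamma\ge0,\ j\in\mathbb N).\tag{6.1}$$

By (F3), for some $m$ the set $m\Gamma_{\ge0}$ splits into finitely many consecutive intervals on which $\psi$ is affine with rational slope. Let $r$ be their number. On an infinite interval, (6.1) forces the slope to be nonpositive. On a finite interval, $\psi$ exceeds its initial value by at most $k$. It also increases by at most $k$ in passing from one interval to the next. Hence $\psi\le2kr$ on $m\Gamma_{\ge0}$. By (6.1), $\psi\le2kr+k$ everywhere, which proves the lemma. ∎

**Lemma 6.2.** *Let $X\subseteq M$ be definable and let $\omega\in\Gamma$ be infinite. There are $m\ge1$ and a real $\varepsilon>0$ such that*
$$Y=\{y\in P_m:\theta<\operatorname{st}(v(y)/\omega)<\theta+\varepsilon\}$$
*is contained in $X$ or disjoint from $X$.*

*Proof.* Describe $X$ as in (F2), and let $m$ be a common multiple of the exponents. Choose $\varepsilon$ so that $(\theta,\theta+\varepsilon)$ contains none of the numbers $\operatorname{st}(v(a)/\omega)$ or $\operatorname{st}(\gamma/\omega)$, where $a\neq0$ is a centre and $\gamma$ is a radius in the description. For each centre $a$, either $y-a\sim_\omega y$ throughout $Y$, or $y-a\sim_\omega-a$ throughout $Y$. So each condition in the description has constant truth value on $Y$. ∎

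**Proof of Theorem A(2).** Suppose that such an $f$ exists. Passing to an elementary extension, we may assume that it is definable in a structure $M$ as above whose reduct is an elementary extension of $\mathcal K$.

Fix $t\neq0$ with $\omega=v(t)$ infinite. By saturation, choose an infinite $\eta\in\Gamma$ with $\operatorname{st}(\eta/\omega)=0$. Put $h=t^3$ and
$$D(y)=\frac yh\big(f(t,y+h)-f(t,y)\big).$$
Consider the definable set
$$X=\{y: v(D(y)-b)\ge-\eta\text{ for all }b\in B_1(t,y)\}.$$
Let $m,\varepsilon,Y$ be given by Lemma 6.2. Choose $n$ with $I_{0,n}\subseteq(\theta-\varepsilon,\theta+\varepsilon)$.

*Claim. For every irrational $\rho>\theta$ in $I_{0,n}\setminus I_{0,n+1}$, there is $y\in Y$ with $\operatorname{st}(v(y)/\omega)=\rho$ and*
$$v\big(D(y)-S_{1,n}(t,y)\big)\ge-\eta.\tag{6.2}$$

By saturation, choose $y_0\in P_m$ with $\operatorname{st}(v(y_0)/\omega)=\rho$. Choose $k\ge1$ with $1+\pi^k\mathcal O\subseteq P_m$. Then $U=y_0(1+\pi^k\mathcal O)$ is contained in $Y$. By (3.3), the function
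$$G(y)=f(t,y)-S_{0,n}(t,y)$$
maps $U$ into $\mathcal O$. Since $\rho<2$, we have $v(h/y_0)>\omega$.

Apply Lemma 6.1 to $x\mapsto G(y_0(1+\pi^kx))$, obtaining $c\in\mathbb N$, and take $\gamma=v(h/y_0)-k-c$. This gives $y\in U$ with
$$v(G(y+h)-G(y))\ge v(h/y)-k-c.\tag{6.3}$$

Write $z=(t,y)$. For $e\in E_1\cup\dots\cup E_n$, (3.2) gives $v(z^e)\ge-\omega$. Since $v(h/y)>\omega$, the binomial formula gives
$$\frac yh\big((t,y+h)^e-z^e\big)\in e_2z^e+\frac hy z^e\mathcal O\subseteq e_2z^e+\mathcal O.$$
Summing over $e$ and using (6.3), we obtain $v(D(y)-S_{1,n}(z))\ge-k-c\geq-\eta$. This proves the claim.

We apply the claim twice. Both choices of $\rho>\theta$ below are possible because each interval lies in the interior of the preceding one.

First take $\rho\in I_{1,n}\setminus I_{0,n+1}$. Then $B_1(z)=S_{1,n}(z)+\mathcal O$, so (6.2) gives $y\in X$.

Next take $\rho\in I_{0,n}\setminus I_{1,n}$. Now $B_1(z)=S_{1,n-1}(z)+\mathcal O$, and
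$$S_{1,n}(z)-S_{1,n-1}(z)=\sum_{e\in E_n}e_2z^e.$$
Each $e_2$ is a nonzero integer, so $\operatorname{st}(v(e_2z^e)/\omega)=e_1+\rho e_2$. These numbers are distinct because $\rho$ is irrational, and they are at most $-\delta_n$ by (3.2). The sum therefore has valuation less than $-\eta$. By (6.2), $y\notin X$.

Thus $Y$ meets both $X$ and its complement, contrary to its choice. ∎

## 7. Consequences

**Proof of Corollary B.** Denef cell decomposition implies definable Skolem functions [Mo; DH, Lemma 3.1], so it is excluded by Theorem A(2). The subanalytic structure on $K$ is P-minimal and has definable Skolem functions ([DD, DHM]; see also [CN, §1]). It therefore cannot expand $\mathcal K$.

Suppose that a P-minimal expansion of $\mathcal K$ is 1-h-minimal, and work in a sufficiently saturated elementary extension $M$. We need only the following consequence of the definition in [CHRV]. If $X\subseteq M$ is definable over $Z\subseteq M$, there are a finite $Z$-definable set $C$ and an integer $m\geq1$ such that membership of $x$ in $X$ depends only on the classes $(x-c)(1+\pi^m\mathcal O)$, for $c\in C$.

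Apply this to $X=B_0(z)=b+\mathcal O$, over $K$ and $z$. Since $b\in X$ and $b+\pi^{-1}\notin X$, some $c\in C$ satisfies $v(b-c)\ge-m$. Then $c+a\in B_0(z)$ for some $a\in K$. So $B_0(z)$ contains a nonempty finite set definable over $K$ and $z$.

By compactness, such sets can be chosen in a definable family, with bounded size. Every such family has a definable choice function [De1, Lemma 7.1; DH, §2]. This contradicts Theorem A(2). ∎

**Proof of Theorem C.** For a set $\Sigma$ of positive integers, put $I_n^\Sigma=I_{0,n}$ if $n\in\Sigma$, and $I_n^\Sigma=I_{1,n}$ otherwise. Define $B^\Sigma$ exactly as $B_0$, using $I_n^\Sigma$ in place of $I_{0,n}$. These intervals satisfy (3.2), and they can be interlaced with a second sequence as required in Section 3. Thus $(K,+,\cdot,B^\Sigma)$ is a reduct of a structure covered by Theorem A(1), and is P-minimal.

Suppose that the symmetric difference $\Sigma\triangle\Sigma'$ is infinite and that the two structures have a common P-minimal expansion. In a sufficiently saturated elementary extension, fix $t\neq0$ with $\omega=v(t)$ infinite, and put
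$$X=\{y:B^\Sigma(t,y)=B^{\Sigma'}(t,y)\}.$$
Consider $y$ such that $\rho=\operatorname{st}(v(y)/\omega)$ is irrational.

If $\rho\in I_{1,n}\setminus I_{0,n+1}$, both balls equal $S_{0,n}(t,y)+\mathcal O$, so $y\in X$.

If $n\in\Sigma\triangle\Sigma'$ and $\rho\in I_{0,n}\setminus I_{1,n}$, the balls differ by $\sum_{e\in E_n}(t,y)^e$. The terms of this sum have distinct negative valuations, so $y\notin X$.

Both cases occur with $\rho>\theta$ arbitrarily close to $\theta$, and with $y$ in any given $P_m$. This contradicts Lemma 6.2. Finally, there are $2^{\aleph_0}$ sets of positive integers with pairwise infinite symmetric differences. ∎
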